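\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}
\title{A short proof for the even case of a problem of Brown, Erd\H{o}s and S\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Write $f^{(r)}(n;s,k)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges span more than $s$ vertices. Letzter and Sgueglia proved that $n^{-t}f^{(r)}(n;k(r-t)+t,k)$ tends to $\frac{1}{t!}\binom{r}{t}^{-1}$ when $k$ is even, $t\ge2$ and $r\ge t+(k^3\cdot t!)^{1/t}$.

\medskip\noindent
We give a short proof of their theorem, in which the upper bound comes from a single greedy partition of the edges. The proof works for all even $k$ and all $r>t\ge 2$ with $r\ge7$.
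\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f^{(r)}(n;s,k)$ denote the largest number of edges that an $r$-uniform hypergraph (an \emph{$r$-graph}) on $n$ vertices can have if any $k$ of its edges span more than $s$ vertices. Brown, Erd\H{o}s and S\'os \cite{BES} showed that this function has order $n^t$ when $s=k(r-t)+t$, where $r>t\ge2$ and $k\ge2$ are fixed integers. They conjectured that
\[
  \pi(r,t,k):=\lim_{n\to\infty}n^{-t}f^{(r)}(n;k(r-t)+t,k)
\]
exists for $(r,t)=(3,2)$, and Shangguan and Tamo \cite{ST} raised the same question for all $r$ and $t$. For $t=2$, existence was proved by Delcourt and Postle \cite{DP} when $r=3$ and by Shangguan \cite{S} when $r\ge4$.

This note concerns the value of the limit for even $k$. It equals $\frac1{t!}\binom rt^{-1}$ for $k=2$, by R\"odl's packing theorem \cite{R}, and also for $k=4$ and $r\ge4$, by a result of Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP}. The main theorem of Letzter and Sgueglia \cite{LS} gives this value for every even $k$, once $r$ is large.

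\begin{theorem}[Theorem 1.2 in \cite{LS}]\label{thm:LS}
Let $k\ge2$ be even, and let $t\ge2$ and $r\ge t+(k^3\cdot t!)^{1/t}$ be integers. Then $\pi(r,t,k)$ exists and equals $\frac1{t!}\binom rt^{-1}$.
\end{theorem}

For $t=2$ the range of $r$ has since been enlarged. Glock, Kim, Lichev, Pikhurko and Sun \cite{GKLPS} reached $r\ge4$ for $k=6$, and Pikhurko and Sun \cite{PS} did so for $k=8$. Wang and Zeng \cite{WZ} reached $r\ge2+\sqrt{3k/2-4}$ for all even $k\ge4$. As reported in \cite{BPSWZ}, a recent preprint of Chao, Huang and Liu \cite{CHL} determines all the remaining values of $\pi(r,2,k)$, except those with $r=3$ and $k\ge8$ even. Upper bounds for $t=2$ carry over to larger $t$ with the same value of $r-t$, by averaging over the links of $(t-2)$-sets.

The lower bound in Theorem~\ref{thm:LS} was established for all parameters in \cite{GJKKLP}, and we quote it from there, as \cite{LS} and \cite{WZ} do. The content of the theorem is the upper bound, which we prove from first principles in the following form.

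\begin{theorem}\label{thm:upper}
Let $k\ge2$ be even, and let $r>t\ge2$ be integers with $r\ge7$. Then, for every $n$,
\[
  f^{(r)}(n;k(r-t)+t,k)\le\binom rt^{-1}\binom nt+(k-1)\binom n{t-1}\,.
\]
\end{theorem}

The proof in \cite{LS} first removes small dense configurations, using a cleaning lemma with several divisibility cases. It then bounds how often pairs of overlapping edges can share an edge or a $t$-set, and finishes with two double counts. The proof in \cite{WZ} combines a reduction from \cite{DP,S} with two rounds of merging, a structural analysis and a weighting. Our argument uses no cleaning lemma, multiplicity estimates or weights. We split the edges greedily into chains and look only at the first half of each chain. The first halves span enough $t$-sets to pay for the whole chains. The second halves are spare edges, with which a configuration can be topped up to exactly $k$ edges.

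Several ingredients are borrowed. Grouping edges into clusters and charging them to $t$-sets, including $t$-sets that lie in no edge, is the method of \cite{GJKKLP,GKLPS}. Adjusting the size of a cluster one edge at a time appears in \cite{GKLPS,WZ}. Gluing dense configurations along a $(t-1)$-set is the idea behind the cleaning lemma of \cite{LS}. What we add is the use of longest chains and their first halves. We know \cite{CHL} only through the account in \cite{BPSWZ}, so we cannot compare our proof with theirs, and we claim no priority for a bound on $r$ that is independent of $k$.

\paragraph{Organisation.}
Section~\ref{sec:prelim} records the lower bound and an inequality between binomial coefficients. Both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} comments on the hypotheses.

\paragraph{Notation.}
Throughout, $r>t\ge2$ and $d:=r-t$. A collection of edges \emph{spans} the vertices in its union. Following \cite{LS}, we call an $r$-graph \emph{$k$-free} if no $k$ of its edges span at most $dk+t$ vertices.

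\section{Preliminaries}\label{sec:prelim}

\subsection{Lower bound}

The next statement is the case of \cite[Theorem 3.1]{GJKKLP} in which the $r$-graph being packed is a single edge. It is the only external result that we use, and it plays no part in the proof of Theorem~\ref{thm:upper}.

\begin{theorem}[\cite{GJKKLP}]\label{thm:lower}
For all integers $k\ge2$ and $r>t\ge2$,
\[
  \liminf_{n\to\infty}n^{-t}f^{(r)}(n;k(r-t)+t,k)\ge\frac1{t!}\binom rt^{-1}.
\]
\end{theorem}

\subsection{An inequality}

\begin{claim}\label{claim:calc}
If $r\ge7$, then $\binom{dh+t}{t}>(2h-1)\binom rt$ for every integer $h\ge2$.
\end{claim}

\begin{proof}
Put $g(x):=\binom{dx+t}{t}=\prod_{i=1}^t(1+dx/i)$, so that $g(1)=\binom rt$. The ratio $g(2)/g(1)=\prod_{i=1}^t\frac{2d+i}{d+i}$ increases with both $d$ and $t$. For $d+t=7$ and $t=2,\dots,6$ its values are $\frac{22}7,\frac{33}7,6,6,4$. Hence $g(2)>3g(1)$ whenever $r\ge7$. The polynomial $g$ has positive coefficients, so it is convex for $x\ge0$, and
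\[
  g(h)\ge g(1)+(h-1)\big(g(2)-g(1)\big)>(2h-1)g(1)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:LS} and~\ref{thm:upper}}\label{sec:proof}

Let $k\ge2$ be even, let $r\ge7$, and let $\cF$ be a $k$-free $r$-graph on $n$ vertices.

A \emph{chain} is a non-empty sequence of distinct edges in which every edge after the first has at least $t$ vertices in the union of its predecessors, and so brings at most $d$ new vertices. Its \emph{length} is its number of edges. The first $j$ edges of a chain span at most $dj+t$ vertices, so every chain in $\cF$ has length less than $k$.

Partition the edges of $\cF$ by repeatedly removing a longest chain from what remains. From now on we consider only the chains of this partition. The \emph{head} of a chain of length $\ell$ consists of its first $\floor{\ell/2}+1$ edges. For a chain denoted by $C_i$, we write $\ell_i$ for its length, $h_i:=\floor{\ell_i/2}+1$, and $U_i$ for the set spanned by its head.

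Form a graph on the chains by joining two of them if their heads have at least $t$ vertices in common. \emph{Chains of length one are isolated in this graph.} Indeed, if one of two adjacent chains has length one, then so does whichever was removed later, and its edge could have been appended to the other chain.

List each connected component as $C_1,\dots,C_m$, starting from a longest chain in it, so that each later chain is adjacent to an earlier one. Then, for $1\le j\le m$,
\begin{equation}\label{eq:span}
  |U_1\cup\dots\cup U_j|\le\sum_{i=1}^j|U_i|-(j-1)t\le d\sum_{i=1}^jh_i+t\,.
\end{equation}
Call the component \emph{exact} if equality holds throughout \eqref{eq:span} for $j=m$, and \emph{dense} otherwise. A component consisting of a single edge of $\cF$ is exact, and in all other components every chain has length at least two.

\begin{claim}\label{claim:exact}
The exact components contain at most $\binom rt^{-1}\binom nt$ edges of $\cF$ in total.
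\end{claim}

\begin{proof}
Say that a component $C_1,\dots,C_m$ \emph{owns} the $t$-subsets of each of $U_1,\dots,U_m$. By the definition of adjacency, no $t$-set is owned by two components. It therefore suffices to show that an exact component owns at least $\binom rt$ sets per edge.

This is clear for a single edge, so assume that every $h_i$ is at least $2$. Equality in \eqref{eq:span} means that $|U_i|=dh_i+t$ for all $i$, and that $U_i$ meets $U_1\cup\dots\cup U_{i-1}$ in exactly $t$ vertices for $i\ge2$. So at most one $t$-subset of $U_i$ lies in an earlier set of the list. By Claim~\ref{claim:calc}, the number of sets owned is at least
\[
  \sum_{i=1}^m\left[\binom{dh_i+t}{t}-1\right]\ge\binom rt\sum_{i=1}^m(2h_i-1)\ge\binom rt\sum_{i=1}^m\ell_i\,.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:dense}
The dense components contain at most $(k-1)\binom n{t-1}$ edges of $\cF$ in total.
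\end{claim}

\begin{proof}
Label each dense component with a $(t-1)$-subset of the first edge of its first chain. If the claim fails, then the components with some label $A$ contain at least $k$ edges between them. Concatenate their lists, beginning with a list whose first chain is longest, and let $C_1,\dots,C_p$ be the shortest initial segment with $\ell_1+\dots+\ell_p\ge k$. Then $p\ge2$, and $\ell_1\ge\ell_i\ge2$ for every $i$. Let $H:=h_1+\dots+h_p$ be the number of edges in the heads of these chains.

Since $h_i\le2\floor{\ell_i/2}$ for every $i$, and $h_1+h_p\le2h_1=2\floor{\ell_1/2}+2$, we have
\begin{equation}\label{eq:parity}
  H\le2+\sum_{i=1}^{p-1}2\floor{\ell_i/2}\le k\,.
\end{equation}
The last step holds because the sum is even and is less than the even number $k$.

The segment $C_1,\dots,C_p$ consists of some complete lists (possibly none), followed by an initial part of one more list. The heads in a complete list span at most $d\sum h_i+t-1$ vertices, where the sum is over that list, because its component is dense. These vertices include $A$, so at most $d\sum h_i$ of them lie outside $A$. For the final part, \eqref{eq:span} gives the same bound with one extra vertex. Altogether, the $H$ edges in the heads span at most $|A|+dH+1=dH+t$ vertices.

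As $H\le k\le\ell_1+\dots+\ell_p$, we can now extend the heads along their chains, one edge at a time, until we have exactly $k$ edges. Each step brings at most $d$ new vertices, so these $k$ edges span at most $dk+t$ vertices. This is impossible, as $\cF$ is $k$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Add the bounds in Claims~\ref{claim:exact} and~\ref{claim:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
By Theorem~\ref{thm:lower}, it is enough to show that a $k$-free $r$-graph on $n$ vertices has at most $\binom rt^{-1}\binom nt+O(n^{t-1})$ edges. For $k=2$ this holds because no $t$-set lies in two edges. For $k\ge4$ the hypothesis gives $r>t$ and $(r-t)^t\ge128$, whereas $(r-t)^t\le27$ for $t<r\le6$. Thus $r\ge7$ and Theorem~\ref{thm:upper} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $\pi(r,t,k)=\frac1{t!}\binom rt^{-1}$ for all even $k$ and all $r>t\ge2$ with $r\ge7$. The parity of $k$ enters only in \eqref{eq:parity}. It cannot be dropped, since $\pi(r,t,3)=\frac2{t!}\big(2\binom rt-1\big)^{-1}$ by \cite{GJKKLP}.

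The assumption $r\ge7$ serves only to guarantee that $\binom{2r-t}{t}>3\binom rt$. This inequality holds for all $r>t\ge2$ apart from the six pairs
\[
  (r,t)\in\{(3,2),\,(4,2),\,(5,2),\,(6,2),\,(4,3),\,(5,4)\}\,.
\]
The first is a true exception, as $\pi(3,2,4)=7/36$ by \cite{GJKKLP}. The next three lie in the range reported for \cite{CHL}. We do not know whether the formula holds for every even $k$ for the last two.

\begin{thebibliography}{99}

\bibitem{BPSWZ}
L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang and J.~Zeng, \emph{The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges}, arXiv:2610.03323 (2026).

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s and V.~T. S\'os, \emph{Some extremal problems on $r$-graphs}, New Directions in the Theory of Graphs, Academic Press, New York, 1973, 53--63.

\bibitem{CHL}
Chao, Huang and Liu, preprint (2026), as cited in \cite{BPSWZ}.

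\bibitem{DP}
M.~Delcourt and L.~Postle, \emph{The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$}, arXiv:2210.01105 (2022).

\bibitem{GJKKLP}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev and O.~Pikhurko, \emph{On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os}, Proc. Amer. Math. Soc. Ser. B \textbf{11} (2024), 173--186.

\bibitem{GKLPS}
S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s, and S\'os for $k=5,6,7$}, Canad. J. Math. (2025), arXiv:2403.04474.

\bibitem{LS}
S.~Letzter and A.~Sgueglia, \emph{On a problem of Brown, Erd\H{o}s and S\'os}, arXiv:2312.03856 (2023).

\bibitem{PS}
O.~Pikhurko and S.~Sun, \emph{On the quadratic 8-edge case of the Brown--Erd\H{o}s--S\'os problem}, arXiv:2506.01739 (2025).

\bibitem{R}
V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6} (1985), 69--78.

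\bibitem{S}
C.~Shangguan, \emph{Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity}, arXiv:2210.11338 (2022).

\bibitem{ST}
C.~Shangguan and I.~Tamo, \emph{Degenerate Tur\'an densities of sparse hypergraphs}, arXiv:1907.04930 (2019).

\bibitem{WZ}
Y.~Wang and J.~Zeng, \emph{On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$}, arXiv:2603.19345 (2026).

\end{thebibliography}

\end{document}
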